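\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Limit Laws for Value Sets]{Limit Laws for Value Sets of Polynomials and Rational Functions over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birch and Swinnerton-Dyer proved that a general polynomial of degree $n$ over $\F_q$ takes $\mu_nq+O_n(\sqrt q)$ values. We determine the distribution of the error term. When $n$ and $q$ tend to infinity, with no relation between them and in any characteristic, the error is Gaussian with the variance $(e^{-1}-2e^{-2})q$ of a random map. We give a rate of convergence with an absolute constant, and the same result holds for rational functions and for their PGL-equivalence classes. For polynomials of fixed degree $n\ge4$ and $q$ prime to $6n$, the limit is an explicit linear combination of traces of independent symplectic matrices. This law determines the best constant in the error term for Morse polynomials, which is asymptotic to $3n2^n/(8e^2)$. Both laws extend to the joint distribution of all value frequencies.
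\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial over the finite field $\F_q$ maps $\Omega=\F_q$ to itself, and a rational function maps $\Omega=\PP^1(\F_q)$ to itself. In either case put $m=|\Omega|$. The \emph{value frequencies} of a map $f:\Omega\to\Omega$ and the size of its value set are
\[
N_k(f)=|\{t\in\Omega:|f^{-1}(t)|=k\}|,\qquad V(f)=m-N_0(f).
\]
Rational functions $f$ and $\psi\circ f\circ\phi$, where $\phi,\psi\in\PGL(2,\F_q)$, are called \emph{equivalent}, and they have the same value frequencies.

These invariants are the starting point of the recent classification of cubic rational functions by Hou, Peng, Qiang and Zhao \cite{HPQZ}, which completes work of Mattarei and Pizzato \cite{MP}. In degree three the frequencies are governed by an elliptic curve \cite{KP}. In degree $n\ge4$ there are about $q^{2n-5}$ equivalence classes \cite{Hou}, and one would like to know how the frequencies are distributed among them.

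For polynomials the question is old. Let
\[
\pi_{n,k}=\sum_{j=k}^n(-1)^{j-k}\binom jk\frac1{j!},\qquad \mu_n=1-\pi_{n,0},
\]
so that $\pi_{n,k}$ is the proportion of elements of the symmetric group $\mathfrak S_n$ with $k$ fixed points. In answer to a problem of Chowla, Birch and Swinnerton-Dyer \cite{BSD} showed that
\begin{equation}\label{bsd}
V(f)=\mu_nq+O_n(\sqrt q)
\end{equation}
when $f(X)-t$ has Galois group $\mathfrak S_n$ over $\overline\F_q(t)$. Cohen \cite{Cohen} extended this to rational functions and to all factorization types. Uchiyama \cite{Uchiyama} used the Riemann hypothesis for $L$-functions to bound the mean square of the error by $O_n(q)$ in characteristic greater than $n$. Matera, P\'erez and Privitelli \cite{MPP} gave an explicit version, with a constant that grows faster than exponentially in $n$. For fixed $n\ge5$, an asymptotic formula for the variance follows from a theorem of Rodgers \cite{Rodgers}. For quartic polynomials the error is related to elliptic curves \cite{Sun}. The limit distribution is known at the other extreme, where the degree is allowed to reach $q-1$ and a random polynomial is simply a random map. It is then normal \cite{GW,KK}, with variance $\sigma^2q$, where
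\[
\sigma^2=e^{-1}-2e^{-2}.
\]

The purpose of this paper is to find the limit laws for growing degree and for fixed degree. We choose $f$ uniformly from one of three families:
\begin{itemize}
\item[(a)] the monic polynomials of degree $n$;
\item[(b)] the rational functions of degree $n$;
\item[(c)] the equivalence classes of rational functions of degree $n$.
\end{itemize}
Let $\Phi$ be the standard normal distribution function. Our first result (Theorem~\ref{clt}) is that in each family, for all $n\ge2$ and all $q$,
\begin{equation}\label{be}
\sup_x\Bigl|\Pr\Bigl(\frac{V(f)-\mu_nm}{\sigma\sqrt m}\le x\Bigr)-\Phi(x)\Bigr|\le C\Bigl(\frac1{\sqrt q}+\frac{\log n}{\sqrt n}\Bigr),
\end{equation}
where $C$ is absolute. Thus the random map model predicts the fluctuations correctly as soon as the degree tends to infinity, however slowly.

For fixed degree the prediction fails. Our second result (Theorem~\ref{st}) is that in family (a), for $n\ge4$ and $q\to\infty$ prime to $6n$,
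\begin{equation}\label{stV}
\frac{V(f)-\mu_nq}{\sqrt q}\ \longrightarrow\ \sum_\lambda c_\lambda\Tr g_\lambda
\end{equation}
in distribution. Here $\lambda$ runs over partitions of $n$, the $g_\lambda$ are independent Haar distributed elements of compact symplectic groups $\USp(h_\lambda)$, and $c_\lambda,h_\lambda$ are read from the character table of $\mathfrak S_n$. It follows (Theorem~\ref{best}) that the best asymptotic constant in \eqref{bsd} for Morse polynomials is
\begin{equation}\label{Cn}
C_n=\sum_\lambda|c_\lambda|h_\lambda\sim\frac3{8e^2}\,n2^n.
\end{equation}
So in large degree the standard deviation is about $0.31\sqrt q$, while the extreme deviations are exponentially larger. The fixed degree results concern polynomials only, and we do not treat fixed degree in characteristics dividing $6n$.

The proofs run as follows. The values of $f$ are essentially $n$-wise independent. This controls the first terms of the inclusion--exclusion formula for $V(f)$, but when $n$ grows slowly the remaining terms have size $q^{1-o(1)}$. We show that the $j$th term has variance at most $e^{O(j)}q/j!$ all the way to $j=n$. For fixed $n$, we compute the monodromy group of the family of Galois closures of the covers $f:\PP^1\to\PP^1$. Irreducibility comes from the theorem of Rodgers through the second moment criterion familiar from work of Katz \cite{MMP}. The branching rule from $\mathfrak S_n$ to $\mathfrak S_{n-1}$ then supplies transvections by induction. Landesman, Litt and Sawin \cite{LLS} proved a big monodromy theorem for arbitrary Galois covers of curves of large genus. It does not apply here, where the base has genus zero.

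Section~2 contains the variance bounds, and Section~3 derives the Gaussian law from them. Section~4 introduces the curves. Their monodromy is computed over $\C$ in Section~5 and in positive characteristic in Section~6. Section~7 proves \eqref{stV} and \eqref{Cn}, and Section~8 works out degrees four and five.

We write $\|W\|_k=(\E|W|^k)^{1/k}$, and $\kappa_r(W)$ is the $r$th cumulant of $W$. In Sections~2 and~3, implied constants are absolute unless a subscript indicates otherwise.

\section{Collision Numbers}

For $F:\Omega\to\Omega$, define
\[
S_j(F)=\sum_{t\in\Omega}\binom{|F^{-1}(t)|}{j},\qquad Y_j(F)=\frac{S_j(F)-m/j!}{\sqrt m}.
\]
For $j\ge1$, $S_j(F)$ counts the $j$-subsets of $\Omega$ on which $F$ is constant. Note that $Y_0=0$. If $f$ has degree $n$, then $S_j(f)=0$ for $j>n$, and inclusion--exclusion gives
\begin{equation}\label{Zk}
Z_k(f):=\frac{N_k(f)-\pi_{n,k}m}{\sqrt m}=\sum_{j=k}^n(-1)^{j-k}\binom jkY_j(f).
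\end{equation}

\subsection{Random maps}\

Let $F^*$ be a uniformly random map from $\Omega$ to itself, and let $\Pi$ be a Poisson variable of mean $1$. Sorting pairs of $j$-subsets by their union gives
\[
\binom rj^2=\sum_{i=0}^j\frac{(j+i)!}{i!^2(j-i)!}\binom r{j+i}.
\]
Hence, for a random integer $r\ge0$ and a constant $b\ge1$,
\begin{equation}\label{sq}
\E\binom rl\le\frac{b^l}{l!}\ \text{ for all }l\quad\Longrightarrow\quad\E\binom rj^2\le\frac{(2b^2)^j}{j!}.
\end{equation}

\begin{lem}\label{rm}
For the map $F^*$ and $i,j\ge1$, the following hold.
\begin{itemize}
\item[(i)] $|\E S_j-m/j!|\le j^2/j!$ and $\Var S_j\le2^jm/j!$.
\item[(ii)] As $m\to\infty$, $\Cov(Y_i,Y_j)\to\mathcal B\bigl(\binom\Pi i,\binom\Pi j\bigr)$, where
\[
\mathcal B(W,W')=\Cov(W,W')-\Cov(W,\Pi)\Cov(W',\Pi).
\]
\item[(iii)] If $W=\sum_{j=1}^Jw_jY_j$ with $-1\le w_j\le1$, then $|\kappa_r(W)|\le m^{1-r/2}(Jr)^{(J+2)r}$ for $r\ge3$.
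\end{itemize}
\end{lem}

\begin{proof}
Let $r_t$ be the size of the fiber over $t$. For $s\ne t$,
\[
\E\binom{r_t}j=\binom mjm^{-j},\qquad \E\binom{r_s}i\binom{r_t}j=\binom mi\binom{m-i}jm^{-i-j}.
\]
The first formula gives the estimate for the mean. By the second, the terms of $S_j$ have nonpositive covariances, so the variance bound follows from \eqref{sq}. In (ii), the terms with $s=t$ contribute $\Cov\bigl(\binom\Pi i,\binom\Pi j\bigr)$ in the limit, and the others contribute $-ij/(i!\,j!)$. Since $\Cov\bigl(\binom\Pi j,\Pi\bigr)=j/j!$, (ii) follows.

For (iii), let $I_A$ indicate that $F^*$ is constant on $A$. Expand $\kappa_r(\sqrt m\,W)$ into joint cumulants $\kappa(I_{A_1},\dots,I_{A_r})$ with $1\le|A_i|\le J$. By independence, such a cumulant vanishes unless the union of the complete graphs on the $A_i$ is connected. Suppose it is connected and has $v$ vertices. For $B\subset\{1,\dots,r\}$ we have $\E\prod_{i\in B}I_{A_i}=m^{-\rho(B)}$, where $\rho(B)$ is the number of edges in a spanning forest of the corresponding subgraph. The function $\rho$ is subadditive and equals $v-1$ on the whole index set. The formula for cumulants in terms of moments therefore bounds the joint cumulant by $r^rm^{1-v}$. There are at most $m^vv^{Jr}$ tuples for each $v\le Jr$, and (iii) follows.
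\end{proof}

\subsection{Comparison of the families}\

Call a random map $F:\Omega\to\Omega$ \emph{$n$-wise independent} if its values at any $n$ or fewer distinct points are independent and uniform.

\begin{lem}\label{couple}
For each of the families {\rm(a)} and {\rm(b)}, there are an $n$-wise independent map $F$ and an event $\mathcal G$ with $\Pr(\mathcal G)\ge\max\{3/8,1-2/q\}$ such that $F$, conditioned on $\mathcal G$, is distributed as $f$.
\end{lem}

\begin{proof}
In (a), take $F=f$. In (b), let $P,Q$ be independent uniform binary forms of degree $n$, the zero form being allowed. Put $F(x)=(P(x):Q(x))$ where this is defined, and choose the remaining values uniformly and independently. By interpolation, $F$ is $n$-wise independent. Let $\mathcal G$ be the event that $P,Q$ have no common zero in $\PP^1(\overline\F_q)$, and let $u_n$ be the number of such pairs. Extracting the greatest common divisor gives
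\[
q^{2n+2}-1=\sum_{d=0}^n\frac{q^{n-d+1}-1}{q-1}\,u_d .
\]
Hence $u_n=(q^2-1)(q^{2n}-q^{2n-1})$ for $n\ge1$, and $\Pr(\mathcal G)=(1-q^{-1})(1-q^{-2})$.
\end{proof}

\begin{lem}\label{classes}
The class of a uniform rational function of degree $n$ is within total variation distance $2q^{6-n}$ of a uniform equivalence class.
\end{lem}

\begin{proof}
The classes are the orbits of $G=\PGL(2,\F_q)$ on the pencils $\langle P,Q\rangle$ without base points. By the formula for $u_n$, there are $q^{2n-2}$ such pencils. Suppose $1\ne\phi\in G$ fixes one of them. Either the pencil is $\langle P,P\circ\phi\rangle$ for some form $P$, or $\phi$ acts on it by a scalar. In the latter case $P/Q$ is a rational function, of degree at most $n/2$, of a generator of the fixed field of $\phi$. So $\phi$ fixes at most $q^{n+1}+q^{n-2}$ pencils. By Burnside's lemma, the number $\mathfrak N$ of classes satisfies $\mathfrak N|G|q^{2-2n}\le1+2q^{6-n}$. Each class has probability at most $|G|q^{2-2n}$, so the distance is at most $\mathfrak N|G|q^{2-2n}-1$.
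\end{proof}

\subsection{The variance bound}\

\begin{prop}\label{key}
There is an absolute constant $c$ such that, in the families {\rm(a)} and {\rm(b)} with $n\ge3$,
\[
\|Y_j(f)\|_2\le c^j/\sqrt{j!}\qquad(1\le j\le n).
\]
The same bound holds for $Y_j(F^*)$ for all $j\ge1$.
\end{prop}

\begin{proof}
The claim for $F^*$ is Lemma~\ref{rm} (i). In family (a), $\E S_j(f)=\E S_j(F^*)$ for $j\le n$, so only the variance is at issue there.

\medskip
{\bf Case 1.} Family (a), $j\le n/2$. Then $\Var S_j(f)=\Var S_j(F^*)$ by $n$-wise independence.

\medskip
{\bf Case 2.} Family (a), $n/2<j\le n-1$. As in \cite{Uchiyama}, we use $L$-functions. Let $\mathcal U$ be the group of units of $\F_q[u]/(u^n)$ with constant term $1$, which has order $q^{n-1}$. For monic $g$, let $\tilde g=u^{\deg g}g(1/u)\in\mathcal U$. The map $g\mapsto\tilde g$ is multiplicative. Two monic polynomials of degree $n$ have the same image exactly when they differ by a constant.

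Put $P_A=\prod_{x\in A}(X-x)$. Then $S_j(f)$ counts the pairs $(A,B)$, where $A$ is a $j$-subset of $\F_q$ and $B$ is monic of degree $n-j$, such that $\tilde P_A\tilde B=\tilde f$. Since $\tilde f$ is uniform in $\mathcal U$, Parseval's identity gives
\begin{equation}\label{pars}
\Var S_j(f)=q^{2-2n}\sum_{\chi\ne1}\Bigl|\sum_A\chi(\tilde P_A)\Bigr|^2\Bigl|\sum_B\chi(\tilde B)\Bigr|^2,
\end{equation}
where $\chi$ runs over the characters of $\mathcal U$. For $\chi\ne1$, the series $\sum_g\chi(\tilde g)z^{\deg g}$ is a polynomial of degree at most $n-2$. By Weil's theorem, its inverse roots have absolute value at most $\sqrt q$; see \cite{Hsu}. Hence $|\sum_B\chi(\tilde B)|\le2^nq^{(n-j)/2}$.

The other factor in \eqref{pars} is averaged exactly. As $j\le n-1$, the elements $\tilde P_A$ are distinct, so
\[
\sum_\chi\Bigl|\sum_A\chi(\tilde P_A)\Bigr|^2=q^{n-1}\binom qj .
\]
Therefore $\Var S_j(f)\le4^nq/j!\le16^jq/j!$.

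\medskip
{\bf Case 3.} Family (a), $j=n$. Since $S_{n-1}=nS_n+N_{n-1}$, we have $nY_n=Y_{n-1}-N_{n-1}/\sqrt q$. A value $t$ is counted by $N_{n-1}$ exactly when $f-t$ splits with one double root and $n-2$ simple roots. In that case $f'\ne0$ and $t$ is a critical value. Thus
\[
N_{n-1}\le n-1,\qquad\E N_{n-1}=(n-1)\binom q{n-1}q^{1-n}\le\frac{n^2}{n!}.
\]
So $\E N_{n-1}^2\le n^3/n!$, and Case~2 gives the claim.

\medskip
{\bf Case 4.} Family (b). Let $P,Q$ be as in Lemma~\ref{couple}. For each $t\in\Omega$ fix coordinates $t=(\alpha:\beta)$. The $m$ forms $\beta P-\alpha Q$ are uniform and pairwise independent. Let $r_t$ be the number of zeros of $\beta P-\alpha Q$ in $\Omega$, with $r_t=0$ if the form is zero. On $\mathcal G$, the sum $S'=\sum_t\binom{r_t}j$ equals $S_j(F)$. We have $r_t\le n$ and
\[
\E\binom{r_t}l=\binom{q+1}l(q^{-l}-q^{-n-1})\qquad(1\le l\le n).
\]
Hence $\E S'=m/j!+O(j^2/j!)$. By pairwise independence and \eqref{sq} with $b=3/2$, we get $\Var S'\le(9/2)^jm/j!$. Conditioning on $\mathcal G$ multiplies $\E(S'-m/j!)^2$ by at most $8/3$.
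\end{proof}

By \eqref{Zk}, the proposition already shows that $\E(V(f)-\mu_nm)^2\ll q$ in the families (a) and (b), with a constant independent of $n$.

\section{Growing Degree}

\begin{thm}\label{clt}
The following hold in each of the families {\rm(a)}, {\rm(b)} and {\rm(c)}.
\begin{itemize}
\item[(i)] There is an absolute constant $C$ such that \eqref{be} holds for all $n\ge2$ and all prime powers $q$.
\item[(ii)] As $\min\{n,q\}\to\infty$, any finite number of the variables $Z_k(f)$ converge jointly in distribution, and with their first and second moments, to centered Gaussian variables with covariances
\[
p_k\delta_{kl}-p_kp_l\bigl(1+(k-1)(l-1)\bigr),\qquad p_k=e^{-1}/k!.
\]
\end{itemize}
\end{thm}

We may assume that $n$ is large. Since $|Z_k|\le\sqrt m$, Lemma~\ref{classes} reduces family (c) to family (b). For the rest of the section, $f$ belongs to (a) or (b) and $F$ is the map in Lemma~\ref{couple}.

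\begin{proof}[Proof of Theorem~\ref{clt} (ii)]
Fix $J$. By Lemma~\ref{rm}, the joint moments of $(Y_j(F^*))_{j\le J}$ converge to those of a centered Gaussian vector, whose covariances are given by $\mathcal B$. The joint moments of order at most $n/J$ are the same for $F$ and $F^*$. So $(Y_j(F))_{j\le J}$ converges in distribution to this vector. Since $\Pr(\mathcal G)\to1$, so does $(Y_j(f))_{j\le J}$. The fourth moments of the latter are bounded, so its first and second moments converge too.

By Proposition~\ref{key}, the terms with $j>J$ in \eqref{Zk} have total $L^2$-norm at most $\sum_{j>J}(2c)^j/\sqrt{j!}$. This tends to $0$ as $J\to\infty$, uniformly in $n$ and $q$. By \eqref{sq}, the series $\sum_j(-1)^{j-k}\binom jk\binom\Pi j$ converges in $L^2$ to $1_{\Pi=k}$. Hence the $Z_k(f)$ have a Gaussian limit with covariances $\mathcal B(1_{\Pi=k},1_{\Pi=l})$. Finally, $\Cov(1_{\Pi=k},\Pi)=(k-1)p_k$.
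\end{proof}

For a real random variable $W$, let $D(W)=\sup_x|\Pr(W\le x)-\Phi(x/\sigma)|$. By Chebyshev's inequality,
\begin{equation}\label{pert}
\|W-W'\|_2\ll1/n\quad\Longrightarrow\quad D(W)\le D(W')+O(n^{-1/2}).
\end{equation}
We use a standard quantitative form of the method of moments.

\begin{lem}\label{mom}
Let $k\ge2$ be even and let $K\ge1$. Suppose that $\|W^*\|_k\le K\sqrt k$ and that $|\E W^r-\E(W^*)^r|\le e^{-k}$ for $1\le r\le k$. Then $D(W)\ll_KD(W^*)+k^{-1/2}$.
\end{lem}

\begin{proof}
By the smoothing inequality \cite[Chapter~V, Theorem~1]{Petrov}, for every $T>0$ the two distribution functions differ by
\[
\ll\int_{-T}^T\frac{|\E e^{iuW}-\E e^{iuW^*}|}{|u|}\,du+\sup_x\Pr(x\le W^*\le x+1/T).
\]
The last term is $\ll D(W^*)+1/T$. By Taylor's formula, the numerator in the integral is at most $e^{-k}|u|e^{|u|}+2(eK|u|/\sqrt k)^k$. Take $T=\sqrt k/(2eK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt} (i)]
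The left side of \eqref{be} is $D(Z_0(f))$. Put
\[
Z^*=\frac{N_0(F^*)-m/e}{\sqrt m}=\sum_{j\ge1}(-1)^jY_j(F^*).
\]
Englund \cite{Englund} proved that the distribution function of the standardized variable $N_0(F^*)$ differs from $\Phi$ by at most $10.4(\Var N_0(F^*))^{-1/2}$. From $\E N_0=m(1-1/m)^m$ and $\E N_0(N_0-1)=m(m-1)(1-2/m)^m$, the mean is $m/e+O(1)$ and the variance is $\sigma^2m+O(1)$. Hence $D(Z^*)\ll m^{-1/2}$. Replacing $F$ by $f$ changes any probability by $O(1/q)$.

\medskip
{\bf Case 1.} Assume $\log m\le12\log^2n$. Let $k$ be the largest even integer not exceeding $n/(10\log4m)$, so that $k\gg n/\log^2n$. Let $W=(N_0(F)-m/e)/\sqrt m$ and $W^*=Z^*$.

Consider the probability that a map avoids a given set of at most $k$ values. The partial sums of orders $n-1$ and $n$ in its inclusion--exclusion expansion are the same for $F$ and $F^*$. By Bonferroni's inequalities, the two probabilities differ by at most $\binom mn(k/m)^n\le(ek/n)^n\le e^{-n}$. Thus the $r$th moments of $N_0(F)$ and $N_0(F^*)$ differ by at most $m^re^{-n}$ for $r\le k$, and
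\[
|\E W^r-\E(W^*)^r|\le(4m)^{k/2}e^{-n}\le e^{-k}.
\]
Changing one value of $F^*$ changes $N_0$ by at most $1$. The bounded differences inequality \cite{McD} gives $\Pr(|Z^*-\E Z^*|\ge x)\le2e^{-2x^2}$, so $\|W^*\|_k\ll\sqrt k$. By Lemma~\ref{mom}, $D(W)\ll m^{-1/2}+n^{-1/2}\log n$. Moving the center from $m/e$ to $\pi_{n,0}m$ shifts $W$ by at most $\sqrt m/n!\ll1/n$, and \eqref{pert} finishes this case.

\medskip
{\bf Case 2.} Assume $\log m>12\log^2n$. Let $J=\lceil\log n\rceil$, and let $k$ be the largest even integer not exceeding $n/J$. Put
\[
W=\sum_{j\le J}(-1)^jY_j(F),\qquad W^*=\sum_{j\le J}(-1)^jY_j(F^*).
\]
These variables have the same moments up to order $k$. Since $m^{1/6}\ge n^{J+3}$, Lemma~\ref{rm} (iii) gives
\[
|\kappa_r(W^*)|\le(m^{-1/6}n^{J+2})^r\le n^{-r}\qquad(3\le r\le k).
\]
The first two cumulants are $O(1)$ by Proposition~\ref{key}. Now $\E(W^*)^k/k!$ is the coefficient of $u^k$ in $\exp(\sum_{r\le k}\kappa_r(W^*)u^r/r!)$. Replacing each cumulant by its absolute value and setting $u=\sqrt k$, we bound this coefficient by $k^{-k/2}e^{O(k)}$. Hence $\|W^*\|_k\ll\sqrt k$.

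We have $\sum_{j>J}c^j/\sqrt{j!}\ll1/n$. So Proposition~\ref{key} and \eqref{pert} give
\[
D(W^*)\ll m^{-1/2}+n^{-1/2},\qquad D(Z_0(f))\le D(W)+O(n^{-1/2}+q^{-1}).
\]
Lemma~\ref{mom} completes the proof.
\end{proof}

\section{The Splitting Curves}

From now on $n\ge4$, the characteristic does not divide $6n$, and
\[
f=X^n+a_1X^{n-1}+\cdots+a_n.
\]
The polynomial $f$ is \emph{Morse} if it has $n-1$ distinct critical values. Let $U_n\subset\mathbb A^n$ be the open subscheme of Morse polynomials over $\Z[1/6n]$. Over an algebraically closed field, every other polynomial has the form $t+(X-a)^3g$ or $t+(X-a)^2(X-b)^2g$. These depend on $n-1$ parameters, so $U_n$ is dense in every fiber, and $|U_n(\F_q)|=q^n+O_n(q^{n-1})$.

Let $e_i$ be the elementary symmetric polynomials. Define $\mathcal C_f\subset\PP^n$ by
\begin{equation}\label{curve}
e_i(x_1,\dots,x_n)=(-1)^ia_iz^i,\qquad1\le i\le n-1.
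\end{equation}
A point with $z=1$ is an ordering of the roots of some $f-t$. At a point with $z=0$, the $x_i$ are the roots of $X^n-b$ for some $b\ne0$, so they are distinct. The Jacobian matrix of $e_1,\dots,e_{n-1}$ is row equivalent to $(x_j^{i-1})$. Hence $\mathcal C_f$ is smooth wherever at least $n-1$ of the $x_j$ are distinct.

For Morse $f$, it follows that $\mathcal C_f$ is a smooth complete intersection curve, and so it is geometrically connected. The map $t:\mathcal C_f\to\PP^1$ is Galois with group $\mathfrak S_n$. Its inertia groups are generated by a transposition $\tau$ at each of the $n-1$ critical values and by an $n$-cycle $\gamma$ at infinity.

For a partition $\lambda$ of $n$, let $M_\lambda$ be the corresponding irreducible rational representation, with character $\chi_\lambda$ and dimension $d_\lambda$. Put
\[
H_\lambda=\mathrm{Hom}_{\mathfrak S_n}(M_\lambda,H^1(\mathcal C_f)).
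\]
We use $2$-adic cohomology, or singular cohomology over $\C$. As $f$ varies, $H_\lambda$ is a local system on $U_n$, pure of weight one. It is symplectic because $M_\lambda$ is orthogonal. We have $H_{(n)}=0$. For the other partitions, the Euler characteristic formula for tame covers gives the rank
\begin{equation}\label{rank}
h_\lambda=\frac{n-1}2\bigl(d_\lambda-\chi_\lambda(\tau)\bigr)-d_\lambda-\dim M_\lambda^\gamma.
\end{equation}
In particular $h_{(n-1,1)}=h_{(2,2)}=0$. Let
\[
\Lambda_n=\{\lambda\vdash n:\lambda_1\le n-2,\ \lambda\ne(2,2)\}.
\]

Let $\varphi$ be a real class function on $\mathfrak S_n$. For a monic squarefree $g\in\F_q[X]$ of degree $n$, let $\varphi(g)$ be the value of $\varphi$ at the cycle type given by the degrees of the irreducible factors of $g$. Put $\varphi(g)=0$ if $g$ is not squarefree, and
\[
T_\varphi(f)=\sum_{t\in\F_q}\varphi(f-t).
\]
For $f\in U_n(\F_q)$, the Lefschetz trace formula on $\mathcal C_f$ gives
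\begin{equation}\label{trace}
T_\varphi(f)=\langle\varphi,1\rangle q-\sum_{\lambda\in\Lambda_n}\langle\varphi,\chi_\lambda\rangle\Tr(\Fr_f\mid H_\lambda)+O_{n,\varphi}(1),
\end{equation}
where $\Fr_f$ is the geometric Frobenius. The error comes from the ramified fibers.

\section{Monodromy in Characteristic Zero}

Let $G_n$ be the complex Zariski closure of the image of $\pi_1(U_n(\C))$ in $\prod_{\lambda\in\Lambda_n}\Sp(H_\lambda)$, and let $G_\lambda$ be its projection to $\Sp(H_\lambda)$.

\begin{thm}\label{mon0}
For $n\ge4$, every $H_\lambda$ with $\lambda\in\Lambda_n$ is nonzero, and
\[
G_n=\prod_{\lambda\in\Lambda_n}\Sp(H_\lambda).
\]
\end{thm}

We use two results of Deligne \cite[4.1.2 and 4.2.6]{Hodge}. The $H_\lambda$ are semisimple $G_n$-modules. Also, $\mathrm{Hom}_{G_n}(H_\lambda,H_\mu)$ is a Hodge substructure of $\mathrm{Hom}(H_\lambda,H_\mu)$.

We also use the theorem of Lyashko and Looijenga \cite{Looijenga}. The map sending a polynomial with $a_1=0$ to its multiset of critical values is finite, and it is a covering over the configurations of distinct points. Translation of $X$ splits off a factor $\C$ from $U_n(\C)$. So $\pi_1(U_n(\C),f)$ is a subgroup of finite index in the braid group of the critical values of $f$.

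View such a braid as a compactly supported homeomorphism of the $t$-plane. By lifting an isotopy, we see that its monodromy is induced by an $\mathfrak S_n$-equivariant lift of this homeomorphism to $\mathcal C_f$. The equivariant lift is unique because $\mathfrak S_n$ has trivial center.

\begin{proof}[Proof of Theorem~\ref{mon0}]
We argue by induction on $n$.

\medskip
{\bf Step 1.} Connectedness.

The group $\pi_1(U_n(\C))$ is generated by meridians at general points of the complement of $U_n$. The critical value map is finite, so at such a point exactly two of the critical values coincide. Thus one fiber $f-t_0$ has a triple root or two double roots.

In the first case, choose a local coordinate with $f-t_0=y^3$. At each singular point, $\mathcal C_f$ has the two branches $(y,\omega y,\omega^2y)$ and $(y,\omega^2y,\omega y)$, where $\omega=e^{2\pi i/3}$. In the second case it is locally given by $y_1^2=y_2^2$. The curve is reduced, being a generically smooth complete intersection, so its singularities are nodes. By the Picard--Lefschetz formula, every meridian acts unipotently. Hence $G_n$ is generated by unipotent subgroups and is connected.

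\medskip
{\bf Step 2.} Reduction to the factors.

It suffices to prove that $G_\lambda=\Sp(H_\lambda)\ne1$ for all $\lambda\in\Lambda_n$, and that these $H_\lambda$ are pairwise nonisomorphic. Indeed, the Lie algebra of $G_n$ is then a subdirect product of the simple algebras $\mathfrak{sp}(H_\lambda)$. If it is not the whole product, Goursat's lemma gives two projections with the same kernel. All automorphisms of a symplectic Lie algebra are inner, so the two modules are isomorphic over the Lie algebra. By Step~1 they are isomorphic over $G_n$.

\medskip
{\bf Step 3.} The case $n=4$.

Here $\Lambda_4=\{(2,1,1),(1^4)\}$, and both ranks are $2$. Take $f=X^4+X$, so that $\mathcal C_f$ is the canonical curve $e_1=e_2=0$, $e_3=-z^3$ of genus $4$. The loop $X^4+e^{i\theta}X$, suitably oriented, acts by the automorphism $\alpha:z\mapsto\omega z$. The quotient by $\alpha$ is a conic, so $\alpha$ has no invariants in $H^1$. Each $G_\lambda\subset\mathrm{SL}_2$ therefore contains an element of order $3$. As it is generated by unipotent subgroups, it equals $\mathrm{SL}_2$.

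Up to a twist by a character of $\mathfrak S_4\times\langle\alpha\rangle$, the holomorphic differentials form the module of linear forms
\[
\bigl(\langle x_1,\dots,x_4\rangle/\langle e_1\rangle\bigr)\oplus\langle z\rangle .
\]
So $\alpha$ has different eigenvalues on the lines $H^{1,0}_{(2,1,1)}$ and $H^{1,0}_{(1^4)}$. An isomorphism between the two local systems would span a one-dimensional Hodge structure of weight $0$. It would then match these two lines and commute with $\alpha$, which is impossible. This proves the theorem for $n=4$. Assume from now on that $n\ge5$.

\medskip
{\bf Step 4.} Irreducibility.

Rodgers \cite[Theorem~3.1 with $h=0$]{Rodgers} proved that, for fixed $n\ge5$ and $\varphi$, the variance of $T_\varphi$ over all monic polynomials of degree $n$ is
\[
q\sum_{\lambda_1\le n-2}\langle\varphi,\chi_\lambda\rangle^2+O_{n,\varphi}(\sqrt q).
\]
Let $I\subset\Lambda_n$, $\varphi=\sum_{\lambda\in I}\chi_\lambda$ and $H=\bigoplus_{\lambda\in I}H_\lambda$. The mean of $T_\varphi$ is $O_n(1)$, because the probability of each factorization type differs from that of the cycle type by $O_n(1/q)$. By \eqref{trace},
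\[
q^{-n-1}\sum_{f\in U_n(\F_q)}\Tr(\Fr_f\mid H)^2\le|I|+o(1).
\]

By constructibility, we can choose a prime $p$ at which the geometric coinvariants of $H\otimes H$ have the same dimension $d$ as over $\C$. By semisimplicity and self-duality, $d=\dim\mathrm{End}_{G_n}(H)$. For $q=p^s$, the trace formula and Deligne's bounds \cite{WeilII} show that the left side is $\alpha_1^s+\cdots+\alpha_d^s+o(1)$ with all $|\alpha_i|=1$. Its upper limit as $s\to\infty$ is $d$, so $d\le|I|$. Taking $|I|=1$ and $|I|=2$, we find that the nonzero $H_\lambda$ are irreducible and pairwise nonisomorphic.

\medskip
{\bf Step 5.} Branching.

Write $\mu\nearrow\lambda$ if $\mu$ is obtained from $\lambda$ by removing one box. We claim that $G_\lambda$ contains a copy of $\prod_{\mu\nearrow\lambda}\Sp(H_\mu)$, over which $H_\lambda$ is the direct sum of $\bigoplus_{\mu\nearrow\lambda}H_\mu$ and a trivial module.

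Choose a closed disc $\mathcal D\subset\C$ with interior points $t_1,\dots,t_{n-2}$, and a point $t_{n-1}\notin\mathcal D$. By Riemann's existence theorem, there is $f\in U_n(\C)$ with branch cycle $(i,i+1)$ at $t_i$ for $1\le i\le n-1$. There is also $g\in U_{n-1}(\C)$ with the same branch cycles at $t_1,\dots,t_{n-2}$. Let $\Sigma\subset\mathcal C_f$ and $\Sigma'\subset\mathcal C_g$ be the preimages of $\mathcal D$. Then
\[
\Sigma=\mathfrak S_n\times_{\mathfrak S_{n-1}}\Sigma',
\]
and $\mathcal C_g$ is obtained from $\Sigma'$ by attaching discs to its boundary.

Let $\Gamma$ be the group of braids supported in $\mathcal D$ which fix the tuple of branch cycles and lie in both $\pi_1(U_n(\C),f)$ and $\pi_1(U_{n-1}(\C),g)$. It has finite index in the latter group, so it is Zariski dense in the connected group $G_{n-1}$. Each element of $\Gamma$ has an equivariant lift to $\Sigma'$ that fixes the boundary pointwise. This induces a lift to $\Sigma$. Extending both by the identity gives its monodromy on $\mathcal C_g$ and on $\mathcal C_f$.

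Let $L_0\subset L_1\subset H_1(\mathcal C_f)$ be the images of $H_1(\partial\Sigma)$ and $H_1(\Sigma)$. Then $\Gamma$ acts trivially on $L_0$ and on $H_1(\mathcal C_f)/L_1$. The kernel of $H_1(\Sigma)\to H_1(\mathcal C_f)$ lies in the radical of the intersection form, which is spanned by the boundary classes. Therefore
\[
L_1/L_0\cong\mathrm{Ind}_{\mathfrak S_{n-1}}^{\mathfrak S_n}H_1(\mathcal C_g).
\]
Now apply Poincar\'e duality, Frobenius reciprocity and the branching rule. The $\Gamma$-module $H_\lambda$ has a filtration of length three, with trivial outer quotients and middle quotient $\bigoplus_{\mu\nearrow\lambda}H_\mu$. Each $\mu$ occurs once.

By induction, the Zariski closure of $\Gamma$ in $G_\lambda$ maps onto $\prod_{\mu\nearrow\lambda}\Sp(H_\mu)$, and the kernel is unipotent. A Levi subgroup maps isomorphically onto this product and acts completely reducibly on $H_\lambda$. This proves the claim.

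\medskip
{\bf Step 6.} The groups $G_\lambda$.

For $\lambda=(3,2)$, \eqref{rank} gives $h_\lambda=2$. Then $G_\lambda$ is a connected irreducible subgroup of $\mathrm{SL}_2$, so it equals $\mathrm{SL}_2$.

For every other $\lambda\in\Lambda_n$ there is $\mu\in\Lambda_{n-1}$ with $\mu\nearrow\lambda$. For $n=5$ this is seen by inspection. For $n\ge6$, remove a box from the first row if $\lambda_1=n-2$, and remove any corner otherwise. By Step~5, $H_\lambda\ne0$ and $G_\lambda$ contains a nontrivial transvection.

Let $\mathfrak n$ be the ideal of $\mathrm{Lie}\,G_\lambda$ spanned by its elements of rank one. Since $G_\lambda$ is connected and irreducible, $H_\lambda$ is a sum of copies of one irreducible $\mathfrak n$-module. There is only one copy, because $\mathfrak n$ contains an element of rank one. By \cite[Lemme~5.11]{WeilI}, an irreducible subalgebra of a symplectic Lie algebra that is generated by elements of rank one is the whole algebra. Hence $G_\lambda=\Sp(H_\lambda)$, and Steps~2 and~4 finish the proof.
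\end{proof}

\section{Monodromy with $p\nmid6n$}

The induction in Section~5 passes through degrees that may be divisible by $p$. We therefore transfer its conclusion to characteristic $p$ along a suitable curve in $U_n$.

\begin{thm}\label{monp}
Let $n\ge4$ and $p\nmid6n$. The geometric monodromy group of $\bigoplus_{\lambda\in\Lambda_n}H_\lambda$ on $U_n$ over $\overline\F_p$ is $\prod_{\lambda\in\Lambda_n}\Sp(H_\lambda)$.
\end{thm}

We need an equation for the complement of $U_n$. There is a symmetric polynomial $R(X,Y)$ over $\Z[1/2][a_1,\dots,a_n]$ such that
\[
f(X)-f(Y)=\tfrac12(X-Y)\bigl(f'(X)+f'(Y)\bigr)+(X-Y)^3R(X,Y),
\]
and $R(X,X)=-f'''(X)/12$. Write $f'=n\prod_i(X-\xi_i)$ and put
\[
\Delta=\prod_{i<j}(\xi_i-\xi_j)^2R(\xi_i,\xi_j)\in\Z[1/6n][a_1,\dots,a_n].
\]
Then $U_n=\{\Delta\ne0\}$. If $a_i$ is given weight $i$, then $\Delta$ is homogeneous, say of weight $w$.

\begin{lem}\label{sqfree}
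If $p\nmid6n$, then $\Delta$ is squarefree over $\overline\F_p$.
\end{lem}

\begin{proof}
Let $f$ be a general point of a component of the reduced hypersurface $\Delta=0$. The polynomials $t+(X-a)^4g$ and $t+(X-a)^3(X-b)^2g$ depend on $n-2$ parameters, so $f$ is not among them. As $p\ge5$, the roots of $f'$ have multiplicity at most two, and a double root shares its critical value with no other root. So each failure of the Morse condition at $f$ is of one of two kinds:
\begin{itemize}
\item[(i)] a double root $a$ of $f'$, where $R(a,a)\ne0$;
\item[(ii)] a pair of simple roots $a\ne b$ of $f'$ with $f(a)=f(b)$.
\end{itemize}

In the completed local ring at $f$, $\Delta$ is a unit times a product of one factor for each failure. In (i) the factor is the discriminant of the quadratic factor of $f'$ near $a$. In (ii) it is the difference of the two critical values. Identify tangent vectors with polynomials $v$ of degree less than $n$. The differentials of these factors are nonzero multiples of $v\mapsto v'(a)$ and $v\mapsto v(a)-v(b)$, respectively.

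By Hermite interpolation in degree at most $3$, the functionals attached to two different failures are not proportional. The reduced hypersurface is smooth at $f$, so there is exactly one failure. Hence $d\Delta\ne0$ at $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monp}]
Consider curves $A(s)=(A_1(s),\dots,A_n(s))$ with $\deg A_i\le i$. The coefficient of $s^w$ in $\Delta(A(s))$ is $\Delta$ evaluated at the coefficients of $s^i$ in the $A_i$. It is therefore nonzero for general $A$ over $\overline\F_p$. For fixed $s$, the linear map $A\mapsto(A(s),A'(s))$ is surjective. By Lemma~\ref{sqfree}, a multiple root of $\Delta\circ A$ at $s$ is then a condition of codimension two. So for general $A$, the polynomial $\Delta\circ A$ has degree $w$ and simple roots.

Lift such an $A$ to the ring $\mathcal O$ of Witt vectors of $\overline\F_p$, choosing coefficients that are algebraically independent over $\Q$. The scheme
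\[
B=\operatorname{Spec}\mathcal O[s,1/\Delta(A(s))]
\]
is the complement in $\PP^1_{\mathcal O}$ of a divisor that is finite \'etale over $\mathcal O$. Let $K$ be the fraction field of $\mathcal O$. Since $K$ has characteristic zero, the tame specialization theorem \cite[\S8.17]{ESDE} applies: a lisse $2$-adic sheaf on $B$ has the same monodromy group over $\overline\F_p$ as over $\overline K$.

By Zariski's theorem, a general line in $\C^n$ carries generators of $\pi_1(U_n(\C))$. A line is a curve of the above form, and all sufficiently close curves also carry generators. Choose such a nearby curve with algebraically independent coefficients. Some isomorphism $\overline K\cong\C$ sends $A$ to it. By Theorem~\ref{mon0}, the pullback of $\bigoplus H_\lambda$ to $B$ has monodromy group $\prod\Sp(H_\lambda)$ over $\overline K$, and hence over $\overline\F_p$. The monodromy group on $U_n$ contains this group and cannot be larger.
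\end{proof}

\section{Fixed Degree}

\subsection{The limit law}\

Let $g_\lambda\in\USp(h_\lambda)$, $\lambda\in\Lambda_n$, be independent and Haar distributed, where $h_\lambda$ is given by \eqref{rank}. Put
\[
c_\lambda=-\frac1{n!}\sum_{\substack{\pi\in\mathfrak S_n\\ \pi\text{ has no fixed point}}}\chi_\lambda(\pi).
\]

\begin{thm}\label{st}
Fix $n\ge4$, and let $q\to\infty$ through prime powers prime to $6n$. For a uniform monic $f\in\F_q[X]$ of degree $n$,
\[
\frac{T_\varphi(f)-\langle\varphi,1\rangle q}{\sqrt q}\ \longrightarrow\ \sum_{\lambda\in\Lambda_n}\langle\varphi,\chi_\lambda\rangle\Tr g_\lambda
\]
in distribution, jointly for all real class functions $\varphi$. The indicator functions of having $k$ fixed points give the joint limit law of the $Z_k(f)$. In particular, \eqref{stV} holds with the sum taken over $\Lambda_n$.
\end{thm}

\begin{proof}
We apply Deligne's equidistribution argument; compare \cite[Chapter~9]{KS}. Let $G=\prod\Sp(H_\lambda)$ and fix an isomorphism $\overline\Q_2\cong\C$. For $f\in U_n(\F_q)$, the element $\Fr_f/\sqrt q$ lies in $G$ and has eigenvalues of absolute value $1$. Its semisimple part defines a conjugacy class $\theta_f$ in $\prod\USp(h_\lambda)$.

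Let $\rho$ be a nontrivial irreducible representation of $G$, with $\rho(-1)=(-1)^\epsilon$ and $\epsilon\in\{0,1\}$. Extend it to $\mathbb G_m\cdot G$ by letting a scalar $a$ act as $a^\epsilon$. This gives a lisse sheaf on $U_n$, pure of weight $\epsilon$. By Theorem~\ref{monp}, its top compactly supported cohomology vanishes on every fiber. By constructibility, its Betti numbers are bounded independently of $p$. The trace formula and \cite{WeilII} give
\[
\sum_{f\in U_n(\F_q)}\Tr\rho(\theta_f)=O_{n,\rho}(q^{n-1/2}).
\]
By Weyl's criterion, the classes $\theta_f$ become equidistributed, and so do the classes $-\theta_f$.

Now use \eqref{trace}, and recall that $f$ is Morse with probability $1-O_n(1/q)$. If $\varphi$ is the indicator function of having $k$ fixed points, then $N_k(f)=T_\varphi(f)+O_n(1)$. This gives the last two assertions.
\end{proof}

\subsection{The best constant}\

\begin{thm}\label{best}
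Let $n\ge4$ and $C_n=\sum_{\lambda\in\Lambda_n}|c_\lambda|h_\lambda$. As $q\to\infty$ through prime powers prime to $6n$, the maximum and minimum of $(V(f)-\mu_nq)/\sqrt q$ over Morse polynomials of degree $n$ tend to $C_n$ and $-C_n$. Moreover,
\[
C_n\sim\frac3{8e^2}\,n2^n\qquad(n\to\infty).
\]
\end{thm}

\begin{proof}
By \eqref{trace}, $|V(f)-\mu_nq|\le C_n\sqrt q+O_n(1)$ for Morse $f$. The limit in \eqref{stV} has support $[-C_n,C_n]$. This proves the first assertion.

For the second, write $\lambda=(n-j,\nu)$ with $\nu\vdash j$. The indicator function of having no fixed point is
\[
\sum_{k=0}^n\frac{(-1)^k}{k!}\,\mathrm{Ind}_{\mathfrak S_{n-k}}^{\mathfrak S_n}1 .
\]
The multiplicity of $\chi_\lambda$ in the $k$th induced character is the number of standard tableaux of shape $\lambda/(n-k)$. It is zero for $k<j$. For $k\ge j$ it equals $\vartheta_k\binom kjd_\nu$, where $0\le\vartheta_k\le1$, and $\vartheta_k=1$ if $k\le n-\nu_1$. Hence
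\[
|c_\lambda|=\frac{d_\nu}{j!}\,w_1,\qquad w_1=\Bigl|\sum_{i=0}^{n-j}\frac{(-1)^i\vartheta_{j+i}}{i!}\Bigr|\le e.
\]
Let $\nu'$ be the conjugate of $\nu$. The hook length formula gives
\[
d_\lambda=\binom njd_\nu\,w_2,\qquad w_2=\prod_{i=1}^{\nu_1}\Bigl(1+\frac{\nu_i'}{n-j-i+1}\Bigr)^{-1}\le1.
\]
Put $w_3=h_\lambda/(nd_\lambda)\le1$, and set $w_1w_2w_3=0$ if $(n-j,\nu)\notin\Lambda_n$. Then
\begin{equation}\label{avg}
\frac{C_n}{n2^n}=\sum_{j=0}^n2^{-n}\binom nj\sum_{\nu\vdash j}\frac{d_\nu^2}{j!}\,w_1w_2w_3 .
\end{equation}

The right side is an expectation in which $j$ is binomial and $\nu$ follows the Plancherel measure. By the Robinson--Schensted correspondence, given $j$, each of the events $\nu_1\ge l$ and $\nu_1'\ge l$ has probability at most $\binom jl/l!$. Thus $j/n\to1/2$, $\nu_1/n\to0$ and $\nu_1'/n\to0$ in probability. It follows that $w_1\to e^{-1}$. Since $\sum_i\nu_i'=j$, we also have $w_2\to e^{-1}$.

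By Frobenius's formula, $\binom n2\chi_\lambda(\tau)/d_\lambda$ is the sum of the contents of the boxes of $\lambda$, which is $\binom{n-j}2+o(n^2)$. So $\chi_\lambda(\tau)/d_\lambda\to1/4$, and \eqref{rank} gives $w_3\to3/8$. Bounded convergence in \eqref{avg} completes the proof.
\end{proof}

\section{Examples}

\begin{exmp}\rm
Let $n=4$, so that $\mu_4=5/8$. Both ranks are $2$, and $c_{(2,1,1)}=-1/8$, $c_{(1^4)}=1/8$. For $q$ prime to $6$, the limit of $(8V(f)-5q)/\sqrt q$ is the sum of two independent semicircular variables on $[-2,2]$. The best constant is $C_4=1/2$.
\end{exmp}

\begin{exmp}\rm
Let $n=5$, so that $\mu_5=19/30$. The data for \eqref{stV} are listed in Table~\ref{tb}. For $q$ prime to $30$, the limit has variance $\sum c_\lambda^2=22/225\approx0.0978$, which is already close to $\sigma^2\approx0.0972$. The best constant is $C_5=37/15$.

\begin{table}[ht]
\caption{$n=5$: ranks and coefficients}\label{tb}
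\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{c|ccccc}
\hline
$\lambda$&$(3,2)$&$(3,1,1)$&$(2,2,1)$&$(2,1,1,1)$&$(1^5)$\\ \hline
$h_\lambda$&$2$&$4$&$6$&$8$&$2$\\
$c_\lambda$&$-1/6$&$-1/5$&$1/6$&$1/30$&$-1/30$\\ \hline
\end{tabular}
\end{table}
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BSD} B. J. Birch and H. P. F. Swinnerton-Dyer, {\it Note on a problem of Chowla}, Acta Arith. {\bf 5} (1959), 417--423.

\bibitem{Cohen} S. D. Cohen, {\it The distribution of polynomials over finite fields}, Acta Arith. {\bf 17} (1970), 255--271.

\bibitem{Hodge} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{WeilI} P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IH\'ES {\bf 43} (1974), 273--307.

\bibitem{WeilII} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem{Englund} G. Englund, {\it A remainder term estimate for the normal approximation in classical occupancy}, Ann. Probab. {\bf 9} (1981), 684--692.

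\bibitem{GW} Z. Gao and Q. Wang, {\it A probabilistic approach to value sets of polynomials over finite fields}, Finite Fields Appl. {\bf 33} (2015), 160--174.

\bibitem{Hou} X. Hou, {\it Number of equivalence classes of rational functions over finite fields}, Acta Arith. (2025).

\bibitem{HPQZ} X. Hou, S. Peng, Y. Qiang and S. Zhao, {\it Classification of rational functions of degree three over finite fields}, arXiv preprint, April 2026.

\bibitem{Hsu} C.-N. Hsu, {\it The distribution of irreducible polynomials in $\F_q[t]$}, J. Number Theory {\bf 61} (1996), 85--96.

\bibitem{KP} K. Kaipa and P. Pradhan, {\it Incidence of lines, points, and planes in $PG(3,q)$ with respect to the twisted cubic}, arXiv:2509.15332.

\bibitem{ESDE} N. M. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem{MMP} N. M. Katz, {\it Moments, Monodromy, and Perversity}, Ann. of Math. Stud. 159, Princeton Univ. Press, 2005.

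\bibitem{KS} N. M. Katz and P. Sarnak, {\it Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

\bibitem{KK} A. Knopfmacher and J. Knopfmacher, {\it The distribution of values of polynomials over a finite field}, Linear Algebra Appl. {\bf 134} (1990), 145--151.

\bibitem{LLS} A. Landesman, D. Litt and W. Sawin, {\it Big monodromy for higher Prym representations}, arXiv:2401.13906.

\bibitem{Looijenga} E. Looijenga, {\it The complement of the bifurcation variety of a simple singularity}, Invent. Math. {\bf 23} (1974), 105--116.

\bibitem{MPP} G. Matera, M. P\'erez and M. Privitelli, {\it On the value set of small families of polynomials over a finite field, II}, Acta Arith. {\bf 165} (2014), 141--179.

\bibitem{MP} S. Mattarei and M. Pizzato, {\it Cubic rational expressions over a finite field}, J. Algebra Appl. (2024).

\bibitem{McD} C. McDiarmid, {\it On the method of bounded differences}, in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

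\bibitem{Petrov} V. V. Petrov, {\it Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Rodgers} B. Rodgers, {\it Arithmetic functions in short intervals and the symmetric group}, Algebra Number Theory {\bf 12} (2018), 1243--1279.

\bibitem{Sun} Z.-H. Sun, {\it On the number of incongruent residues of $x^4+ax^2+bx$ modulo $p$}, J. Number Theory {\bf 119} (2006), 210--241.

\bibitem{Uchiyama} S. Uchiyama, {\it Note on the mean value of $V(f)$. III}, Proc. Japan Acad. {\bf 32} (1956), 97--98.

\end{thebibliography}

\end{document}
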